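\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\wt}[1]{\smash{\widetilde{#1}}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\mbc}{\mathbf{c}}
\newcommand{\mbD}{\mathbf{D}}
\newcommand{\mbE}{\mathbf{E}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\sfP}{\mathsf{P}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Normality for the $(2,3,5)$ almost Einstein operator]{An elementary proof of normality\\ for the $(2,3,5)$ almost Einstein operator}
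\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C18, 53C25, 58A30, 58J60}
\keywords{$(2,3,5)$ distributions, almost Einstein scales, BGG operators, normal solutions}

\begin{abstract}
Sagerschnig and Willse proved that, for an oriented $(2,3,5)$ distribution, every solution of the first BGG operator $\Theta_0$ of the $7$-dimensional representation of $\G_2$ is normal, so that $\ker\Theta_0$ is the space of almost Einstein scales of Nurowski's conformal structure. We give a short, elementary proof. We adjoin a solution to the canonical isotropic tractor and show, by computing two commutators, that the derivatives of this pair span a bundle of rank $7$. That bundle is the graph of the required parallel tractor. The argument uses no harmonic curvature, no computation of Lie algebra cohomology, and no theory of prolongation connections. It also settles the corresponding question for $(3,6)$ distributions.
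\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A $2$-plane distribution $\mbD$ on a $5$-manifold $M$ is a \textit{$(2,3,5)$ distribution} if, for any local frame $(x,y)$ of $\mbD$, the vector fields $x$, $y$, $r:=[x,y]$, $[x,r]$, $[y,r]$ frame $TM$. An oriented distribution of this kind determines a regular, normal parabolic geometry $(\mcG\to M,\omega)$ of type $(\G_2,P)$, where $P$ is the stabiliser of an isotropic ray in the $7$-dimensional representation $\bbV$ of split $\G_2$; see \cite{Cartan} and \cite[\S4.3.2]{CapSlovak}. The \textit{standard tractor bundle} $\mcV:=\mcG\times_P\bbV$ thus carries a connection $\nabla$, whose curvature we denote by $\Omega$, a parallel metric $h$, and an isotropic line subbundle $\mcV^2$. Nurowski \cite{Nurowski} found that $\mbD$ also induces a conformal structure $\mbc_{\mbD}$, and $(\mcV,\mcV^2,h,\nabla)$ is the standard tractor bundle of $\mbc_{\mbD}$ with its normal connection \cite[Proposition 4]{HS}.

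Let $\Pi_0$ be the projection of $\mcV$ onto the density bundle $\mcE[1]:=\mcV/(\mcV^2)^\perp$. A section $\sigma\in\Gamma(\mcE[1])$ is \textit{normal} if $\sigma=\Pi_0(t)$ for a parallel section $t$ of $\mcV$. By \cite{BEG}, the normal sections are exactly the \textit{almost Einstein scales} of $\mbc_{\mbD}$, that is, the solutions of
\[
	\wt\Theta_0(\sigma):=(\wt\nabla_a\wt\nabla_b\sigma+\wt\sfP_{ab}\sigma)_\circ=0 .
\]
Here $\wt\nabla$ and $\wt\sfP$ are the Levi-Civita connection and Schouten tensor of a metric $g\in\mbc_{\mbD}$, and $\circ$ denotes the tracefree part. The distribution has its own first BGG operator $\Theta_0$ on $\mcE[1]$, whose definition we recall in Section \ref{section:BGG}. It also annihilates normal sections, but it has only $3$ components, whereas $\wt\Theta_0$ has $14$. The main result of Sagerschnig and Willse \cite[Theorem 1]{SW} is that the two systems are nevertheless equivalent.

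\begin{theorem}\label{theorem:main}
Let $(M,\mbD)$ be an oriented $(2,3,5)$ distribution. If $\sigma\in\Gamma(\mcE[1])$ satisfies $\Theta_0(\sigma)=0$, then $\sigma$ is normal. Hence $\ker\Theta_0=\ker\wt\Theta_0$.
\end{theorem}

The proof in \cite{SW}, which is the only one we know of, identifies $\nabla$ with the prolongation connection of Hammerl, Somberg, Sou\v{c}ek and \v{S}ilhan \cite[Theorems 1.2, 1.3]{HSSS}. To check the normalization that this requires, it determines the harmonic curvature by Kostant's Theorem, and then passes to the full curvature using torsion-freeness and a theorem of \v{C}ap \cite[Corollary 3.2]{Cap}.

We replace all of these steps by a count of derivatives. Beyond the definition of $\Theta_0$, we use only the grading of $\bbV$, the basic formulae of conformal tractor calculus, and the two facts quoted above from \cite{HS} and \cite{BEG}. Those two facts are also used in \cite{SW}, to compare the two kernels.

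Fix $g\in\mbc_{\mbD}$. This trivialises $\mcE[1]$ and singles out the section $X$ of $\mcV^2$ for which $\Pi_0(t)=h(t,X)$. The first observation is that a solution satisfies the same second-order equations along $\mbD$ as $X$ does.

\begin{proposition}\label{proposition:equation}
Suppose $\Theta_0(\sigma)=0$. For each $\xi\in\Gamma(\mbD)$ there are $\eta\in\Gamma(\mbD)$ and $f\in C^\infty(M)$ such that
\[
	\nabla_\xi\nabla_\xi X=\nabla_\eta X+fX
	\qquad\textrm{and}\qquad
	\xi\xi\sigma=\eta\sigma+f\sigma .
\]
\end{proposition}

The second is all that we need to know about the curvature.

\begin{proposition}\label{proposition:curvature}
We have $\Omega X=0$, and $\Omega(\xi,\eta)=0$ for all $\xi,\eta\in[\mbD,\mbD]$.
\end{proposition}

The third is the count, which is valid in any vector bundle.

\begin{proposition}\label{proposition:count}
Let $(M,\mbD)$ be a $(2,3,5)$ distribution with a frame $(x,y)$, and put $r:=[x,y]$. Let $v$ be a section of a vector bundle $\mcB\to M$ with a connection of curvature $\Omega^{\mcB}$, and write $\xi w$ for the covariant derivative of a section $w$ along $\xi$. Suppose that
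\begin{enumerate}
	\item[(a)] $\Omega^{\mcB}v=0$,
	\item[(b)] $\Omega^{\mcB}(\xi,\eta)=0$ for all $\xi,\eta\in[\mbD,\mbD]$, and
	\item[(c)] $\xi^2v$ is a $C^\infty(M)$-linear combination of $v,xv,yv$ for each $\xi\in\Gamma(\mbD)$.
\end{enumerate}
Then the $C^\infty(M)$-module $N$ spanned by the seven sections
\[
	v,\quad xv,\quad yv,\quad rv,\quad xrv,\quad yrv,\quad r^2v
\]
is closed under covariant differentiation along all vector fields.
\end{proposition}

The theorem follows at once.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
A parallel tractor is determined by its projection (see Section \ref{section:BGG}), so we may work locally and assume that $\mbD$ has a frame. Give $\mcB:=\mcV\oplus(M\times\bbR)$ the connection $\nabla\oplus d$, whose curvature is $\Omega\oplus0$, and put
\[
	v:=(X,\sigma).
\]
Conditions (a) and (b) hold by Proposition \ref{proposition:curvature}, and (c) holds by Proposition \ref{proposition:equation}. So the module $N$ of Proposition \ref{proposition:count} is closed under differentiation.

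The image of $N$ in $\Gamma(\mcV)$ therefore contains $X$ and its derivatives, and these span $\mcV$ at every point (see \eqref{equation:connection}). Since $\mcV$ has rank $7$, the seven generators of $N$ project to a frame of $\mcV$. Thus $N$ is a graph: for some $t\in\Gamma(\mcV)$,
\[
	N=\{(s,h(t,s)):s\in\Gamma(\mcV)\}.
\]
Closure of $N$ under differentiation says that $d\,h(t,s)=h(t,\nabla s)$ for all $s$, that is, $\nabla t=0$. Finally, $v\in N$ says that $\Pi_0(t)=h(t,X)=\sigma$.
\end{proof}

Some of the ingredients have precedents. Counting derivatives along a distribution is the method of Morimoto's weighted jets, which Eastwood and Gover \cite{EG} and Neusser \cite{Neusser} applied to overdetermined systems to bound their solution spaces. Treating a solution as one more coordinate of $X$ is in the spirit of Wilczynski's correspondence between linear equations and projective submanifolds, developed for filtered manifolds in \cite{DMM}. Proposition \ref{proposition:curvature} is not new: it can be read off from the curvature module described by The \cite{The} using the theorems of Kostant and \v{C}ap. We derive it instead from the standard formula for the divergence of the tractor curvature; compare the integrability conditions for parallel tractors in \cite[\S3]{GW}.

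Section \ref{section:geometry} records the facts about $\mcV$ that we use. Sections \ref{section:BGG}, \ref{section:conformal} and \ref{section:count} prove Propositions \ref{proposition:equation}, \ref{proposition:curvature} and \ref{proposition:count}, respectively. Section \ref{section:36}, which is not needed for Theorem \ref{theorem:main}, applies the same argument to $(3,6)$ distributions, a case left open in \cite[\S3]{SW}.

\section{The standard tractor bundle}\label{section:geometry}

The Lie algebra of $\G_2$ and its standard representation have compatible gradings
\[
	\mfg=\mfg_{-3}\oplus\cdots\oplus\mfg_{+3},
	\qquad
	\bbV=\bbV_{-2}\oplus\cdots\oplus\bbV_2 ;
\]
see \cite[\S2.1]{The} for explicit matrices. The summands of $\bbV$ have dimensions $1,2,1,2,1$, and the metric pairs $\bbV_j$ with $\bbV_{-j}$. The stabiliser of the line $\bbV_2=\langle e\rangle$ is $\mfp=\mfg_0\oplus\mfp_+$, where $\mfp_+=\mfg_{+1}\oplus\mfg_{+2}\oplus\mfg_{+3}$, and $A\mapsto Ae$ is an isomorphism $\mfg_{-j}\to\bbV_{2-j}$ for $j=1,2,3$. Both $\mfg_{-1}$ and $\mfg_{+1}$ are standard representations of $\mfsl(2,\bbR)\subset\mfg_0$. That representation has no invariant quadratic form and, up to scale, only one invariant bilinear form. Hence
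\begin{equation}\label{equation:algebra}
	AAe=0,\qquad BAe=c\,\langle B,A\rangle\, e
	\qquad(A\in\mfg_{-1},\ B\in\mfg_{+1}),
\end{equation}
where $\langle\,\cdot\,,\,\cdot\,\rangle$ is the Killing form and $c$ is a constant.

The subspaces $\bbV_j\oplus\cdots\oplus\bbV_2$ define a filtration of $\mcV$ by subbundles $\mcV^j$, with $(\mcV^0)^\perp=\mcV^1$. In a local trivialization of $\mcG$ we have $\nabla=d+\omega$, the section $X$ is a multiple of $e$, and $\mbD$ and $[\mbD,\mbD]$ are the preimages under $\omega$ of $\mfg_{-1}\oplus\mfp$ and $\mfg_{-2}\oplus\mfg_{-1}\oplus\mfp$. Therefore
\begin{equation}\label{equation:filtration}
	\mcV^1=\langle X\rangle\oplus\nabla_{\mbD}X,
	\qquad
	\mcV^0=\langle X\rangle\oplus\nabla_{[\mbD,\mbD]}X .
\end{equation}
The bundle $\mcA:=\mcG\times_P\mfg\subset\End\mcV$ is preserved by $\nabla$, consists of $h$-skew endomorphisms, and contains the values of $\Omega$. The Killing form identifies $T^*M$ with $\mcG\times_P\mfp_+\subset\mcA$, and we write $\bullet$ for the resulting action of covectors on $\mcV$. Then \eqref{equation:algebra} gives, for $\xi\in\Gamma(\mbD)$ and $\gamma\in T^*M$,
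\begin{equation}\label{equation:horizontal}
	\nabla_\xi\nabla_\xi X\in\Gamma(\mcV^1),
	\qquad
	\gamma\bullet X=0,
	\qquad
	\gamma\bullet\nabla_\xi X=c\,\gamma(\xi)X .
\end{equation}

\section{The first BGG operator}\label{section:BGG}

We recall the definition of $\Theta_0$ from \cite{CSS}; see also \cite[\S2]{HS}. The Kostant codifferential is given on $\mcV$-valued $1$-forms and $2$-forms by
\[
	\partial^*(\alpha\otimes s)=-\alpha\bullet s,
	\qquad
	\partial^*(\alpha\wedge\beta\otimes s)=\alpha\otimes\beta\bullet s-\beta\otimes\alpha\bullet s-[\alpha,\beta]\otimes s .
\]
For each $\sigma\in\Gamma(\mcE[1])$ there is a unique section $L_0(\sigma)$ of $\mcV$ with $\Pi_0L_0(\sigma)=\sigma$ and $\partial^*\nabla L_0(\sigma)=0$, and $\Theta_0(\sigma)$ is the class of $\nabla L_0(\sigma)$ in $\ker\partial^*/\im\partial^*$. In particular, a parallel section $t$ equals $L_0\Pi_0(t)$. So it is determined by its projection, and that projection lies in $\ker\Theta_0$.

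\begin{proof}[Proof of Proposition \ref{proposition:equation}]
Put $t:=L_0(\sigma)$, so that $\sigma=h(t,X)$ and $\nabla t$ takes values in $\im\partial^*$. Since $[\mfp_+,\mfp_+]=\mfg_{+2}\oplus\mfg_{+3}$, every bracket $[\alpha,\beta]$ annihilates $\mbD$. For $\xi\in\Gamma(\mbD)$, the value of $\partial^*(\alpha\wedge\beta\otimes s)$ on $\xi$ is thus $\gamma\bullet s$, where $\gamma:=\alpha(\xi)\beta-\beta(\xi)\alpha$. As $\gamma(\xi)=0$, the skew endomorphism $\gamma\,\bullet$ annihilates $X$ and $\nabla_\xi X$ by \eqref{equation:horizontal}, so its image is orthogonal to both. Hence $h(\nabla_\xi t,X)=h(\nabla_\xi t,\nabla_\xi X)=0$, and so
\[
	\xi\sigma=h(t,\nabla_\xi X),
	\qquad
	\xi\xi\sigma=h(t,\nabla_\xi\nabla_\xi X)
\]
for all $\xi\in\Gamma(\mbD)$. By \eqref{equation:filtration} and \eqref{equation:horizontal} we can write $\nabla_\xi\nabla_\xi X=\nabla_\eta X+fX$ with $\eta\in\Gamma(\mbD)$. Pairing this with $t$ gives $\xi\xi\sigma=\eta\sigma+f\sigma$.
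\end{proof}

\section{Curvature of the induced conformal structure}\label{section:conformal}

We use the following standard formulae of conformal geometry in dimension $n$, here $n=5$; see \cite{BEG}, \cite[\S3]{HS} and \cite[\S2.1]{GN}. Couple $\nabla$ to $\wt\nabla$. The metric $g$ splits $\mcV$ into parts spanned by $X$, $Z_a$ and $Y$, whose only nonzero inner products are $h(X,Y)=1$ and $h(Z_a,Z_b)=g_{ab}$, and
\begin{equation}\label{equation:connection}
	\nabla_aX=Z_a,\qquad\nabla_aZ_b=-\wt\sfP_{ab}X-g_{ab}Y .
\end{equation}
In terms of the Weyl tensor $W_{abcd}$ and the Cotton tensor $C_{cab}:=2\wt\nabla_{[a}\wt\sfP_{b]c}$, the curvature is
\begin{equation}\label{equation:curvature}
	\Omega_{ab}X=0,\qquad
	\Omega_{ab}Z_d=W_{ab}{}^c{}_dZ_c-C_{dab}X,\qquad
	\Omega_{ab}Y=C^c{}_{ab}Z_c .
\end{equation}
Both tensors are tracefree, and $W_{abcd}=W_{cdab}$, $C_{[abc]}=0$, $\wt\nabla^aW_{abcd}=(n-3)C_{bcd}$.

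\begin{proof}[Proof of Proposition \ref{proposition:curvature}]
The first claim is part of \eqref{equation:curvature}. For the second, note that any $K\in\mcA$ with $KX=0$ lies in $\mcG\times_P\mfp$, and so preserves the filtration of $\mcV$. It acts by zero on the nondegenerate line $\mcV^0/\mcV^1$, because it is skew. Thus $h(\mcV^0,K\mcV^0)=0$, and by \eqref{equation:filtration}
\begin{equation}\label{equation:K}
	h(Z_c,KZ_d)\,\xi^c\eta^d=0\qquad(\xi,\eta\in[\mbD,\mbD]).
\end{equation}
This applies to $\Omega_{ab}$. It also applies to $K_b:=\nabla^a\Omega_{ab}$, which takes values in $\mcA$ and satisfies $K_bX=-\Omega_{ab}Z^a=0$, as $W$ and $C$ are tracefree. Now $h(Z_c,\Omega_{ab}Z_d)=W_{abcd}$, and taking the divergence of this identity with \eqref{equation:connection} and \eqref{equation:curvature} gives
\[
	h(Z_c,K_bZ_d)=\wt\nabla^aW_{abcd}+C_{cdb}+C_{dbc}=(n-4)C_{bcd} .
\]
So \eqref{equation:K} yields $W_{cdab}\xi^c\eta^d=W_{abcd}\xi^c\eta^d=0$ and $C_{bcd}\xi^c\eta^d=0$. By \eqref{equation:curvature}, this says that $\Omega(\xi,\eta)=0$.
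\end{proof}

\section{Counting derivatives}\label{section:count}

\begin{proof}[Proof of Proposition \ref{proposition:count}]
Let $N_k$ be the $C^\infty(M)$-module spanned by the sections obtained by applying $x$ and $y$ to $v$ at most $k$ times in all. By the Leibniz rule, $x$ and $y$ map $N_k$ into $N_{k+1}$. By (b), the vector fields $r$, $z:=[x,r]$ and $[y,r]$ act on sections as the corresponding commutators of operators, so they raise $k$ by at most $2$, $3$ and $3$. These five fields frame $TM$, so (a) gives
\begin{equation}\label{equation:commutator}
	\xi\eta v-\eta\xi v=[\xi,\eta]v\in N_3
	\qquad\textrm{for all vector fields }\xi,\eta .
\end{equation}

Call $w\in N_k$ \textit{$k$-affine} if $\xi^2w\in N_{k+1}$ for all constant linear combinations $\xi$ of $x$ and $y$. For such $w$, polarizing gives $xyw\equiv-yxw\equiv\frac12rw$ modulo $N_{k+1}$, and hence
\begin{equation}\label{equation:affine}
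	rxw=xyxw-yx^2w\equiv-\tfrac12xrw,
	\qquad
	zw=xrw-rxw\equiv\tfrac32xrw
	\pmod{N_{k+2}} .
\end{equation}

By (c), $v$ is $0$-affine. Put $u:=rv\in N_2$. Taking $(\xi,\eta)=(x,z)$ in \eqref{equation:commutator} and using \eqref{equation:affine} for $v$ gives
\[
	0\equiv xzv-zxv=xzv-xrxv+rx^2v\equiv\tfrac32x^2u+\tfrac12x^2u=2x^2u\pmod{N_3} .
\]
The frames $(y,-x)$ and $(x+y,y)$ define the same $r$ and the same modules $N_k$ as $(x,y)$, so $y^2u$ and $(x+y)^2u$ lie in $N_3$ as well. Thus $u$ is $2$-affine. Taking $(\xi,\eta)=(r,z)$ in \eqref{equation:commutator} and using \eqref{equation:affine} for both $v$ and $u$ now gives
\[
	0\equiv rzv-zu\equiv\tfrac32rxu-\tfrac32xru\equiv-\tfrac94xru\pmod{N_4} .
\]
So $xru\in N_4$, and the frame $(y,-x)$ gives $yru\in N_4$. Altogether,
\[
	N_1=\langle v,xv,yv\rangle,\quad
	N_2=N_1+\langle u\rangle,\quad
	N_3=N_2+\langle xu,yu\rangle,\quad
	N_4=N_3+\langle ru\rangle,\quad
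	N_5=N_4 .
\]
Hence $N=N_4$ is closed under $x$ and $y$, so under their commutators, and so under all vector fields.
\end{proof}

This completes the proof of Theorem \ref{theorem:main}.

\section{Application: $(3,6)$ distributions}\label{section:36}

A \textit{$(3,6)$ distribution} is a $3$-plane distribution $\mbE$ on a $6$-manifold $M$ with $[\mbE,\mbE]=TM$. An oriented one determines a regular, normal parabolic geometry of type $(\Spin(3,4),P)$, where $P$ now stabilises an isotropic ray in the $8$-dimensional spin representation $\bbV$. The associated tractor bundle $\mcV$ and its connection are the normal standard tractor bundle and connection \cite[\S3]{HSSpinor} of Bryant's conformal structure $\mbc_{\mbE}$ \cite{Bryant}.

\begin{proposition}
For an oriented $(3,6)$ distribution $\mbE$, every solution of the first BGG operator of $\mcV$ is normal, and hence is an almost Einstein scale of $\mbc_{\mbE}$.
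\end{proposition}

\begin{proof}
The graded pieces of $\bbV$ have dimensions $1,3,3,1$, and the filtration of $\mcV$ contains the totally isotropic subbundle $\mcV^1:=\langle X\rangle\oplus\nabla_{\mbE}X$. The identities \eqref{equation:algebra} hold by $\mfsl(3,\bbR)$-invariance, and $[\mfp_+,\mfp_+]=\mfg_{+2}$, so the proof of Proposition \ref{proposition:equation} applies with $\mbE$ in place of $\mbD$. Any $K\in\mcA$ with $KX=0$ preserves $\mcV^1$, so \eqref{equation:K} holds for $\xi,\eta\in\mbE$. Since $n-4\neq0$, the proof of Proposition \ref{proposition:curvature} shows that $\Omega X=0$ and that $\Omega$ vanishes on $\mbE\times\mbE$.

Put $v:=(X,\sigma)$ for a solution $\sigma$, and define $N_k$ using a local frame of $\mbE$. Then \eqref{equation:commutator} holds with $N_2$ in place of $N_3$. Let $x,y,z$ be constant linear combinations of the frame fields. We have $xyv\equiv-yxv$ modulo $N_1$, and so
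\[
	0\equiv[x,[x,y]]v=x^2yv-2xyxv+yx^2v\equiv3x^2yv\pmod{N_2} .
\]
Thus $xyzv$ is alternating in $x,y,z$ modulo $N_2$, and $N_3$ is spanned by $1+3+3+1=8$ sections. Next,
\[
	0\equiv[x,y][x,z]v-[x,z][x,y]v\equiv2xyxzv-2xzxyv\equiv-4x(xyzv)\pmod{N_3} .
\]
Letting $(x,y,z)$ run through the orderings of the frame gives $N_4=N_3$. So $N_3$ is closed under differentiation, and, as in the proof of Theorem \ref{theorem:main}, it is the graph of a parallel tractor that projects to $\sigma$.
\end{proof}

\end{document}
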